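\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\sP}{\mathscr P}
\newcommand{\sC}{\mathscr C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\rD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title[Propagation of chaos for inelastic hard spheres]{Uniform-in-time propagation of chaos and Haff's law for the inelastic hard-sphere Kac process}
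\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mischler and Mouhot \cite{MM13} proved that chaos propagates uniformly in time for Kac's elastic collision process. They asked whether the same holds for inelastic collisions, where the process is not reversible and has no explicit equilibrium. We answer this question for freely cooling hard spheres whose restitution coefficient is close to one. At all times, the law of $k$ particles out of $N$ is within $Ck^2/N$, in total variation, of the tensorized Boltzmann solution started from the initial empirical measure. As a consequence, the particle system follows the homogeneous cooling state and Haff's law with no restriction on time in terms of $N$. These bounds are the first step of an expansion in powers of $1/N$, uniform in time, which we obtain by iterating the master equation as Jourdain and Le \cite{JL} do for the Euler scheme.
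\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $\alpha\in(0,1]$ be a restitution coefficient and $\eps:=1-\alpha^2$. Two hard spheres which collide with velocities $v,v_*\in\bR^3$ leave with velocities
\begin{equation}\label{e:coll}
v'=\frac{v+v_*}2+\frac{1-\alpha}4\,u+\frac{1+\alpha}4\,|u|\sigma,\qquad v_*'=v+v_*-v'.
\end{equation}
Here $u:=v-v_*$, and $\sigma$ is drawn from the uniform probability measure $\mathrm d\sigma$ on the unit sphere. Momentum is conserved, whereas
\begin{equation}\label{e:loss}
|v'|^2+|v_*'|^2-|v|^2-|v_*|^2=-\frac\eps4\,|u|\,(|u|-u\cdot\sigma)\le0 .
\end{equation}

In the \emph{inelastic Kac process} with $N\ge2$ particles, each pair $\{i,j\}$ collides according to \eqref{e:coll} at rate $|v_i-v_j|/N$. We write $\mu^N_t:=\frac1N\sum_i\delta_{v_i(t)}$ for the empirical measure and $\cL_N$ for the generator. After a change of frame and of units, the initial configuration belongs to
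\[
\bS_N:=\Big\{(v_1,\dots,v_N);\ \sum_iv_i=0,\ \sum_i|v_i|^2=N\Big\}.
\]
We denote by $F^{N,k}_t$ the joint law at time $t$ of the velocities of $k$ particles picked at random without replacement.

The mean-field limit of this process is the inelastic Boltzmann equation
\begin{equation}\label{e:B}
\partial_tf_t=Q(f_t,f_t),
\end{equation}
where, with $\Delta:=\delta_{v'}+\delta_{v_*'}-\delta_v-\delta_{v_*}$,
\begin{equation}\label{e:Q}
Q(f,g):=\frac12\iiint|u|\,\Delta\dd\sigma\,f(\mathrm dv)\,g(\mathrm dv_*).
\end{equation}
We write $S_t\mu$ for the solution started from $\mu$.

When $\alpha<1$ the gas cools down. According to \emph{Haff's law} \cite{Haff}, its kinetic energy decays like $t^{-2}$, and the velocities multiplied by $t$ are expected to approach a universal profile $G$, the \emph{homogeneous cooling state}. Both $\mu^N_t$ and $f_t$ collapse to $\delta_0$, so a uniform bound on their Wasserstein distance would carry no information at large times. One has to work at the scale $1/t$ of the velocities, or with a distance that is invariant under dilations, such as the total variation.

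Our aim is to compare the two dynamics in this sense on the whole half-line $t\ge0$. For $\alpha$ close to $1$ and a deterministic initial configuration with enough bounded moments, Corollaries \ref{c:chaos} and \ref{c:haff} give
\begin{gather*}
\sup_{t\ge0}\big\|F^{N,k}_t-(S_t\mu^N_0)^{\otimes k}\big\|_{\mathrm{TV}}\le C\,\frac{k^2}N,\\
\bE\,\Big|\frac{t^2}N\sum_{i=1}^N|v_i(t)|^2-\int|v|^2\,G(\mathrm dv)\Big|^2\le C\Big(\frac1t+\frac1N\Big)\qquad(t\ge1).
\end{gather*}
Both come from our main result, Theorem \ref{t:main}. It expands $\bE[\Phi(\mu^N_t)]$ in powers of $1/N$ for a nonlinear functional $\Phi$, with coefficients and remainder controlled for all $t$.

We now describe earlier work. The elastic process, $\alpha=1$, goes back to Kac \cite{Kac}. Developing an idea of Gr\"unbaum \cite{Gr}, Mischler and Mouhot \cite{MM13} proved propagation of chaos uniformly in time for hard spheres, with a logarithmic rate. Norris \cite{No} obtained algebraic rates on bounded time intervals, and Heydecker \cite{He} obtained them uniformly in time. The recent papers \cite{FM,LXZ} treat soft potentials, and \cite{FLW} gives uniform-in-time entropy estimates for the Landau equation. In all these works the collisions conserve energy and the equilibrium is known.

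One of the open questions in the introduction of \cite{MM13} is whether uniformity in time can be reached for non-reversible jump processes whose invariant measures are not explicit, and in particular for granular gases. Inelastic Maxwell molecules in a heat bath were treated on bounded time intervals in \cite{MMW}. Couplings give quantitative results for one-dimensional models which are not conservative \cite{CF} or which are thermostatted \cite{CT}. In these models the collision rate does not depend on the velocities. We know of no uniform-in-time result for inelastic hard spheres.

For the limit equation \eqref{e:B}, the Cauchy theory is in \cite{MMR}, and Haff's law and the existence of $G$ are in \cite{MM06}. For $\alpha$ close to $1$, Mischler and Mouhot \cite{MM09} proved that $G$ is unique and attracts integrable solutions. They also found that the slowest mode of the linearized equation is the energy, with a rate of order $1-\alpha$. We use this picture in Section \ref{s:decay}. We do not use their theorem, because we need bounds on all the derivatives of the flow, at atomic measures.

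Our method is the one by which Jourdain and Le \cite{JL} extend the Talay--Tubaro expansion \cite{TT} to nonlinear functionals. One evaluates the solution of the master equation along the approximating process. The leading term cancels, and the local error is again a smooth functional of the measure, to which the same argument applies. Here $1/N$ plays the role of the time-step. For diffusions, expansions in $1/N$ were obtained in this way on bounded time intervals by Chassagneux, Szpruch and Tse \cite{CST}, and Delarue and Tse \cite{DT} used the master equation to get uniform-in-time bounds on the torus.

Two things are new here.
\begin{itemize}
\item We prove that all the derivatives of $\mu\mapsto S_t\mu$ decay in total variation like $t^{-1/2}$, for measure data, with constants that are polynomial in the normalized moments (Theorem \ref{t:master}).
\item We carry out the iteration on an infinite horizon for a process which has no equilibrium and whose collision rate is random and tends to zero. This is done in classes of functionals graded by powers of the thermal speed.
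\end{itemize}

The results have three limitations. First, $\alpha$ must be close to $1$. To our knowledge, the stability of $G$ is open for general $\alpha$, even for \eqref{e:B}. Second, the threshold on $\alpha$ depends on the order of the expansion. Third, the rate $k^2/N$ concerns the solution started from $\mu^N_0$. For general chaotic data with a prescribed limit $f_0$, we prove uniform convergence without a rate.

The following notation is used in the whole paper.
\begin{itemize}
\item For a signed measure $h$, $\|h\|$ is its total variation norm and $\langle h,\varphi\rangle:=\int\varphi\dd h$. On $\bR^3$, we set $\|h\|_p:=\int(1+|v|^p)\dd|h|$. The corresponding Banach space is $\cM_p$, and $L^1_p$ is its absolutely continuous subspace.
\item $\cM:=\bigcap_p\cM_p$ is endowed with all these norms. Its elements with zero mass and zero momentum form the subspace $\cM^0$.
\item $\sP$ is the convex set of centered probability measures in $\cM$ other than $\delta_0$.
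\item For $a>0$, $R_a$ is the push-forward by $v\mapsto av$, and $\|h\|_{p,a}:=\|R_{1/a}h\|_p$.
\item We set $m_p(\mu):=\langle\mu,|v|^p\rangle$. The \emph{thermal speed} is $\vt(\mu):=m_2(\mu)^{1/2}$, and the \emph{normalized moments} are $\Lambda_p(\mu):=m_p(\mu)/\vt(\mu)^p$. By H\"older's inequality, for $2<p\le q$,
\begin{equation}\label{e:holder}
1\le\Lambda_p\le\Lambda_q^{\frac{p-2}{q-2}},\qquad\Lambda_3\Lambda_p\le\Lambda_{p+1}.
\end{equation}
\item We split $Q(f,g)=Q^+(f,g)-\frac12(\nu_gf+\nu_fg)$, where $\nu_f(v):=\int|v-v_*|f(\mathrm dv_*)$. The bilinear maps $Q$ and $Q^+$ are symmetric. We write $Q_\alpha$ when the value of $\alpha$ matters.
\item Positive constants $C,c$ may depend on the indices of the norms and derivatives involved. Outside Section \ref{s:main}, they depend on $\alpha$ only when this is indicated.
\end{itemize}

\section{Calculus on $\sP$}\label{s:calc}

\subsection{Functionals differentiable in measure}

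\begin{definition}\label{d:smooth}
Let $E$ be $\bR$ or $\cM$. A map $\Phi\colon\sP\to E$ is \emph{of class $\sC^j$} if there are continuous maps $\rD^i\Phi\colon\sP\times(\cM^0)^i\to E$, $0\le i\le j$, with $\rD^0\Phi=\Phi$ and the following properties.
\begin{itemize}
\item $\rD^i\Phi(\mu)[h_1,\dots,h_i]$ is the integral against $h_1\otimes\dots\otimes h_i$ of a symmetric kernel with polynomial growth. This kernel is jointly measurable in $\mu$ (for the weak topology) and in the velocities.
\item For $i<j$ and $\mu,\mu'\in\sP$,
\[
\rD^i\Phi(\mu')[\,\cdot\,]-\rD^i\Phi(\mu)[\,\cdot\,]=\int_0^1\rD^{i+1}\Phi\big(\mu+\theta(\mu'-\mu)\big)[\,\cdot\,,\mu'-\mu]\dd\theta .
\]
\end{itemize}
\end{definition}

The chain rule and Taylor's formula follow from the second property in the usual way.

\begin{definition}\label{d:norm}
Let $\Phi\colon\sP\to\bR$ be of class $\sC^j$, and let $p\ge2$ and $\beta\ge0$. We denote by $\|\Phi\|_{j,p,\beta}$ the least $A\in[0,\infty]$ such that
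\[
|\rD^i\Phi(\mu)[h_1,\dots,h_i]|\le A\,\vt(\mu)^\beta\,\Lambda_p(\mu)^p\prod_{l=1}^i\|h_l\|_{p,\vt(\mu)}
\]
for all $0\le i\le j$, $\mu\in\sP$ and $h_1,\dots,h_i\in\cM^0$.
\end{definition}

For example, $\Phi(\mu)=\langle\mu^{\otimes k},\varphi\rangle$ satisfies $\|\Phi\|_{j,2,0}\le k^j$ if $\varphi$ is Borel and $|\varphi|\le1$. The energy and its square satisfy $\|m_2\|_{j,2,2}\le1$ and $\|m_2^2\|_{j,2,4}\le2$.

\subsection{The Boltzmann flow}

From \eqref{e:loss} and \eqref{e:Q}, we get
\begin{gather}
\|Q(f,g)\|_{p,a}\le Ca\,\|f\|_{p+1,a}\|g\|_{p+1,a},\label{e:Qbound}\\
\langle Q(f,g),|v|^2\rangle=-\frac\eps8\iint|u|^3f(\mathrm dv)g(\mathrm dv_*).\label{e:Qenergy}
\end{gather}
We shall often meet the linear equation
\begin{equation}\label{e:lin}
\partial_th_t=2Q(f_t,h_t)+r_t .
\end{equation}
The next lemma gathers inequalities of Povzner type (compare \cite{BGP,MW}). The symbol $\mathrm d^+$ denotes a right derivative.

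\begin{lemma}\label{l:povzner}
There is $\alpha_0<1$, with $1-\alpha_0^2\le1/64$, such that the following holds for $\alpha\in[\alpha_0,1]$.
\begin{enumerate}
\item For $p\ge4$ and a probability measure $f\in\cM_{p+1}$,
\begin{equation}\label{e:mom}
\langle Q(f,f),|v|^p\rangle\le-\tfrac1{16}m_{p+1}(f)+Cm_p(f)m_1(f).
\end{equation}
\item Let $f_t\in\cM_{p+1}$ be probability measures, and let $h$ solve \eqref{e:lin} and be $C^1$ in $\cM_p$ with values in $\cM_{p+1}$. If $p\ge2$, then
\begin{equation}\label{e:a}
\tfrac{\mathrm d^+}{\mathrm dt}\|h_t\|_p\le C\|f_t\|_{p+1}\|h_t\|_p+\|r_t\|_p .
\end{equation}
If $p\ge4$, then for every $D\ge1$,
\begin{equation}\label{e:b}
\tfrac{\mathrm d^+}{\mathrm dt}\|h_t\|_p\le-D\|h_t\|_p+C\big(D^{p+1}+\|f_t\|_{p+1}\big)\|h_t\|+\|r_t\|_p .
\end{equation}
\end{enumerate}
\end{lemma}

From now on $\alpha\ge\alpha_0$.

\begin{lemma}\label{l:flow}
For $\mu\in\sP$, equation \eqref{e:B} has a solution $f_t=S_t\mu\in\sP$ which is $C^1$ in $\cM$. Solutions with locally bounded fourth moment are determined by their initial value. Moreover:
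\begin{enumerate}
\item $R_aS_{at}=S_tR_a$ for all $a>0$.
\item For $h_0\in\cM$ and $r$ continuous in $\cM$, equation \eqref{e:lin} has a unique solution which is $C^1$ in $\cM$, and Duhamel's formula holds.
\item $S_t$ is of class $\sC^j$ for every $j$. For $h_1,\dots,h_j\in\cM^0$ and $\emptyset\ne I\subset\{1,\dots,j\}$, the measure $h^I_t:=\rD^{|I|}S_t(\mu)[(h_l)_{l\in I}]$ belongs to $\cM^0$ and solves
\begin{equation}\label{e:hier}
\partial_th^I_t=2Q(f_t,h^I_t)+\sum_{\emptyset\ne J\subsetneq I}Q(h^J_t,h^{I\setminus J}_t),
\end{equation}
with $h^{\{l\}}_0=h_l$ and $h^I_0=0$ for $|I|\ge2$.
\end{enumerate}
\end{lemma}

Given $f_t=S_t\mu$, we write $\vt_t:=\vt(f_t)$. The natural clock for the collisions is $\tau_t:=\int_0^t\vt_s\dd s$. By \eqref{e:Qenergy},
\begin{equation}\label{e:cool}
\dot\vt_t=-\eps\,\zeta(f_t)\,\vt_t^2,\qquad\zeta(f):=\frac1{16\,\vt(f)^3}\iint|u|^3f(\mathrm dv)f(\mathrm dv_*).
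\end{equation}
Jensen's inequality gives $\frac16\le\zeta\le\frac12\Lambda_3$ on $\sP$. Hence
\begin{equation}\label{e:haffup}
\vt_t\le\vt_0\,e^{-\eps\tau_t/6},\qquad\vt_t\le\big(\vt_0^{-1}+\eps t/6\big)^{-1}.
\end{equation}

\begin{lemma}\label{l:moments}
Let $\mu\in\sP$ and $p\ge4$. Then $\tau_t\to\infty$ as $t\to\infty$, and:
\begin{enumerate}
\item $\Lambda_p(f_t)\le C\Lambda_p(\mu)$ for all $t$, and $\Lambda_p(f_t)\le C$ as soon as $\tau_t\ge1$.
\item $\int_0^t\Lambda_3(f_s)\vt_s\dd s\le C\big(1+\tau_t+\log\Lambda_4(\mu)\big)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:weak}
Let $\alpha_n\to\alpha$ in $[\alpha_0,1]$. Let $\mu_n\in\sP$ converge weakly to $\mu$, with $\vt(\mu_n)=1$ and $\sup_nm_8(\mu_n)<\infty$. Then the solutions with parameter $\alpha_n$ started from $\mu_n$ converge in the Wasserstein distance $W_1$, locally uniformly in time. Their limit has bounded eighth moment and solves \eqref{e:B} with parameter $\alpha$ and initial value $\mu$.
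\end{lemma}

The analytic core of the paper is the following theorem.

\begin{theorem}\label{t:master}
There is $\alpha_1\in[\alpha_0,1)$ such that the following holds for $\alpha\in[\alpha_1,1)$.
\begin{enumerate}
\item For $j\ge1$ and $p\ge6$, there is $p'$, depending only on $(j,p)$, such that
\begin{equation}\label{e:decay}
\|\rD^jS_t(\mu)[h_1,\dots,h_j]\|_{p,\vt_t}\le C_\alpha\Big(\frac{\vt_t}{\vt_0}\Big)^{1/2}\Lambda_{p'}(\mu)^{p'}\prod_{l=1}^j\|h_l\|_{p',\vt_0}
\end{equation}
for all $t\ge0$, $\mu\in\sP$ and $h_1,\dots,h_j\in\cM^0$.
\item If $\Phi\colon\sP\to\bR$ is of class $\sC^1$, then $\cV_t:=\Phi\circ S_t$ solves the master equation
\begin{equation}\label{e:master}
\partial_t\cV_t(\mu)=\rD\cV_t(\mu)[Q(\mu,\mu)],\qquad\cV_0=\Phi .
\end{equation}
\end{enumerate}
\end{theorem}

It yields a version for measure data of the convergence theorem of \cite{MM09}.

\begin{corollary}\label{c:hcs}
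There is $q$ with the following property. For $\alpha\in[\alpha_1,1)$, there is a centered probability measure $G\in\cM_6$, with $m_2(G)>0$, such that $t\mapsto R_{1/t}G$ solves \eqref{e:B} on $(0,\infty)$ and
\[
\|R_tS_t\mu-G\|_6\le C_{\alpha,K}\,t^{-1/2}
\]
whenever $t\ge1$, $\mu\in\sP$, $\vt(\mu)=1$ and $m_q(\mu)\le K$.
\end{corollary}

The four lemmas are proved in Section \ref{s:aux}. Theorem \ref{t:master} and Corollary \ref{c:hcs} are proved in Section \ref{s:decay}.

\section{Main result}\label{s:main}

For $\Phi$ of class $\sC^i$ with a finite norm, we set
\[
\cR_i\Phi(\mu):=\frac1{2\,i!}\iiint|u|\,\rD^i\Phi(\mu)[\Delta,\dots,\Delta]\dd\sigma\,\mu(\mathrm dv)\mu(\mathrm dv_*).
\]
The coefficients of the expansion do not involve $N$. They are defined by $\Gamma_0(t,\mu;\Phi):=\Phi(S_t\mu)$ and
\begin{equation}\label{e:Gamma}
\Gamma_n(t,\mu;\Phi):=\sum_{i=2}^{n+1}\int_0^t\Gamma_{n+1-i}\big(s,\mu;\cR_i(\Phi\circ S_{t-s})\big)\dd s .
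\end{equation}

\begin{theorem}\label{t:main}
Let $m\in\bN$ and $p\ge2$. There are $\alpha_*\in[\alpha_1,1)$ and $q$, depending only on $(m,p)$, with the following property. For $\alpha\in[\alpha_*,1)$, $\beta\ge0$ and $K\ge1$, there is a constant $C$ such that
\begin{equation}\label{e:main}
\Big|\bE[\Phi(\mu^N_t)]-\sum_{n=0}^m\frac{\Gamma_n(t,\mu^N_0;\Phi)}{N^n}\Big|\le\frac{C\,t^{-\beta}}{N^{m+1}},\qquad\max_{n\le m}|\Gamma_n(t,\mu^N_0;\Phi)|\le Ct^{-\beta}.
\end{equation}
These bounds hold for all $t>0$, all $N\ge2$, all $\Phi$ with $\|\Phi\|_{2m+2,p,\beta}\le1$, and all deterministic initial configurations in $\bS_N$ with $m_q(\mu^N_0)\le K$.
\end{theorem}

In the next two statements, $\alpha_*$ and $q$ are the absolute constants given by $(m,p)=(0,2)$. We increase $q$ if necessary so that $q\ge8$ and Corollary \ref{c:hcs} applies. We assume $\alpha\in[\alpha_*,1)$.

\begin{corollary}[Propagation of chaos]\label{c:chaos}
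\leavevmode
\begin{enumerate}
\item For a deterministic initial configuration in $\bS_N$ with $m_q(\mu_0^N)\le K$, and for $1\le k\le N$,
\begin{equation}\label{e:chaos}
\sup_{t\ge0}\big\|F^{N,k}_t-(S_t\mu^N_0)^{\otimes k}\big\|\le C_{\alpha,K}\,\frac{k^2}N .
\end{equation}
\item Let the initial configurations be random in $\bS_N$, with $\sup_N\bE[m_q(\mu^N_0)]<\infty$. Assume that $\mu^N_0$ converges weakly, in probability, to $f_0\in\sP$. Then, for each $k$,
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ d_{\mathrm{BL}}\big(R_{1+t}F^{N,k}_t,\,(R_{1+t}S_tf_0)^{\otimes k}\big)=0,
\]
where $d_{\mathrm{BL}}$ is the bounded Lipschitz distance.
\end{enumerate}
\end{corollary}

The order $k^2/N$ cannot be improved. If the initial velocities are distinct, the norm in \eqref{e:chaos} at $t=0$ equals $2-2\prod_{i<k}(1-i/N)$, which is of order $k^2/N$ for $2\le k\le\sqrt N$.

\begin{corollary}[Cooling state and Haff's law]\label{c:haff}
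In the setting of Corollary \ref{c:chaos}(1), for all $t\ge1$,
\begin{align*}
\|R_tF^{N,k}_t-G^{\otimes k}\|&\le C_{\alpha,K}\big(k\,t^{-1/2}+k^2/N\big),\\
\big|t^2\,\bE[m_2(\mu^N_t)]-m_2(G)\big|&\le C_{\alpha,K}\big(t^{-1/2}+1/N\big),\\
\bE\big|t^2m_2(\mu^N_t)-m_2(G)\big|^2&\le C_{\alpha,K}\big(t^{-1}+1/N\big).
\end{align*}
\end{corollary}

In the rest of this section, constants may depend on $\alpha$, $\beta$ and $K$. The proof of Theorem \ref{t:main} rests on two results. The first one says that the local error is a functional of the same kind as $\Phi$. Given $t>0$ and $\beta\ge0$, we set
\[
(\kappa_s,\beta_s):=\begin{cases}(t^{-\beta-1/2},\,1/2)&\text{if }0<s\le t/2,\\(1,\,\beta+1)&\text{if }t/2<s<t.\end{cases}
\]
These are chosen so that
\begin{equation}\label{e:kappa}
\int_0^t\kappa_s\,s^{-\beta_s}\dd s\le Ct^{-\beta}.
\end{equation}

\begin{proposition}\label{p:local}
Let $\alpha\in[\alpha_1,1)$, $j\ge2$, $\|\Phi\|_{j,p,\beta}\le1$ and $\cV_t:=\Phi\circ S_t$. There is $p'$, depending only on $(j,p)$, such that the following holds for $0<s<t$.
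\begin{enumerate}
\item $\|\cR_i\cV_{t-s}\|_{j-i,p',\beta_s}\le C\kappa_s$ for $2\le i\le j$.
\item If $0\le m\le j-2$ and $\mu\in\sP$ is the empirical measure of $N$ points, then
\[
\Big|(\cL_N-\partial_t)\cV_{t-s}(\mu)-\sum_{i=2}^{m+1}\frac{\cR_i\cV_{t-s}(\mu)}{N^{i-1}}\Big|\le\frac{C\kappa_s}{N^{m+1}}\,\vt(\mu)^{\beta_s}\Lambda_{p'}(\mu)^{p'} .
\]
\end{enumerate}
\end{proposition}

The second one controls the cooling of the particle system and the shape of its velocity distribution.

\begin{lemma}\label{l:particles}
Let $q\ge4$. There is $\alpha(q)<1$ such that, for $\alpha\in[\alpha(q),1)$, $\gamma>0$, and a deterministic initial configuration in $\bS_N$ with $m_q(\mu^N_0)\le K$,
\[
\bE[\vt(\mu^N_t)^\gamma]\le C_\gamma(1+t)^{-\gamma},\qquad\bE[\Lambda_q(\mu^N_t)]\le C\qquad\text{for all }t\ge0,\ N\ge2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
We argue by induction on $m$, for all $(p,\beta)$ at once. By \eqref{e:haffup} and Lemma \ref{l:moments}(1), we have $|\Gamma_0|\le Ct^{-\beta}$.

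For fixed $N$, the process only visits states with $0<\vt\le1$ and $\Lambda_p\le N^{p/2}$, and its total jump rate is at most $N$. By Theorem \ref{t:master}, $\cV_s$ and $\partial_s\cV_s$ are bounded on these states. Dynkin's formula gives
\[
\bE[\Phi(\mu^N_t)]-\Phi(S_t\mu^N_0)=\int_0^t\bE\big[(\cL_N-\partial_t)\cV_{t-s}(\mu^N_s)\big]\dd s .
\]

Let $p'$ be given by Proposition \ref{p:local} with $j=2m+2$. By \eqref{e:holder}, $\Lambda_{p'}^{2p'}\le\Lambda_q$ for $q$ large enough. We take $\alpha_*\ge\alpha(q)$. Lemma \ref{l:particles} and the Cauchy--Schwarz inequality then give
\[
\bE\big[\vt(\mu^N_s)^{\beta_s}\Lambda_{p'}(\mu^N_s)^{p'}\big]\le Cs^{-\beta_s}.
\]
Together with Proposition \ref{p:local}(2) and \eqref{e:kappa}, this yields
\begin{equation}\label{e:step}
\Big|\bE[\Phi(\mu^N_t)]-\Gamma_0-\sum_{i=2}^{m+1}\frac1{N^{i-1}}\int_0^t\bE[\cR_i\cV_{t-s}(\mu^N_s)]\dd s\Big|\le\frac{Ct^{-\beta}}{N^{m+1}} .
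\end{equation}
For $m=0$ the sum is empty and the proof is complete.

Let $m\ge1$ and $2\le i\le m+1$, and set $m':=m+1-i<m$. We have $2m'+2\le j-i$. By Proposition \ref{p:local}(1), the induction hypothesis at order $m'$ applies to $\cR_i\cV_{t-s}$, at time $s$ and with indices $(p',\beta_s)$. This may require increasing $\alpha_*$ and $q$, in a way which depends only on $(m,p)$. We obtain
\[
\Big|\bE[\cR_i\cV_{t-s}(\mu^N_s)]-\sum_{n=0}^{m'}\frac{\Gamma_n(s,\mu^N_0;\cR_i\cV_{t-s})}{N^n}\Big|\le\frac{C\kappa_ss^{-\beta_s}}{N^{m+2-i}},
\]
and each of these coefficients $\Gamma_n$ is bounded by $C\kappa_ss^{-\beta_s}$. We insert this into \eqref{e:step} and integrate with \eqref{e:kappa}. Collecting the powers of $N$ gives the coefficients \eqref{e:Gamma} and both bounds in \eqref{e:main}.
\end{proof}

\begin{remark}
With $f_s=S_s\mu$, the first correction is
\[
\Gamma_1(t,\mu;\Phi)=\frac14\int_0^t\iiint|u|\,\rD^2(\Phi\circ S_{t-s})(f_s)[\Delta,\Delta]\dd\sigma\,f_s(\mathrm dv)f_s(\mathrm dv_*)\dd s .
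\]
For $\Phi=m_2$, Theorem \ref{t:main} shows that the finite-size corrections to the mean energy are $O(t^{-2}N^{-n})$. They never outgrow the leading term of Haff's law.
\end{remark}

\subsection{Proof of Proposition \ref{p:local}}

Let $\vt:=\vt(\mu)$ and $\tilde\vt:=\vt(S_{t-s}\mu)$. By the chain rule, $\rD^i\cV_{t-s}(\mu)[h_1,\dots,h_i]$ is a sum over the partitions of $\{1,\dots,i\}$. Each term is a derivative of $\Phi$ at $S_{t-s}\mu$, applied to the measures $h^J_{t-s}$ indexed by the blocks $J$. If $i\ge1$, there is at least one block. Theorem \ref{t:master}(1) and Lemma \ref{l:moments}(1) therefore give $p_1=p_1(j,p)$ such that, for $1\le i\le j$,
\[
|\rD^i\cV_{t-s}(\mu)[h_1,\dots,h_i]|\le C\,\tilde\vt^{\beta}\,(\tilde\vt/\vt)^{1/2}\Lambda_{p_1}(\mu)^{p_1}\prod_l\|h_l\|_{p_1,\vt}.
\]
By \eqref{e:haffup}, $\tilde\vt\le\vt$ always, and $\tilde\vt\le C/t$ if $s\le t/2$. In both cases in the definition of $(\kappa_s,\beta_s)$, we get $\vt^{1/2}\tilde\vt^{\beta+1/2}\le C\kappa_s\vt^{\beta_s}$. Hence
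\begin{equation}\label{e:DV}
\vt\,|\rD^i\cV_{t-s}(\mu)[h_1,\dots,h_i]|\le C\kappa_s\vt^{\beta_s}\Lambda_{p_1}(\mu)^{p_1}\prod_l\|h_l\|_{p_1,\vt}.
\end{equation}
Moreover, since collisions do not increase the energy,
\begin{equation}\label{e:Delta}
|u|\,\|\Delta\|^i_{p_1,\vt}\le C\vt\,\big(1+|v/\vt|^{ip_1+1}\big)\big(1+|v_*/\vt|^{ip_1+1}\big).
\end{equation}

(1) We differentiate the definition of $\cR_i\cV_{t-s}$ under the integral sign, at most $j-i$ times. Each direction $h_l$ either becomes a further argument of $\rD^i\cV_{t-s}$, or replaces one of the two measures $\mu(\mathrm dv)$ and $\mu(\mathrm dv_*)$. All the resulting terms are dominated by means of \eqref{e:DV} and \eqref{e:Delta}. This justifies the differentiation and gives the bound.

(2) The generator acts on functionals of the empirical measure by
\[
\cL_N\Psi(\mu)=\frac N2\iiint|u|\,\big[\Psi(\mu+\Delta/N)-\Psi(\mu)\big]\dd\sigma\,\mu(\mathrm dv)\mu(\mathrm dv_*).
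\]
For $\Psi=\cV_{t-s}$, we expand the bracket by Taylor's formula with a remainder of order $m+2$. The first-order term contributes $\rD\cV_{t-s}(\mu)[Q(\mu,\mu)]$, which cancels $\partial_t\cV_{t-s}(\mu)$ by \eqref{e:master}. The term of order $i\ge2$ contributes $N^{1-i}\cR_i\cV_{t-s}(\mu)$.

It remains to bound the remainder. By \eqref{e:loss} and $|u|^2\le2N\vt^2$, one collision destroys at most a fraction $\eps$ of the energy. It multiplies $m_{p_1}$ by at most $2^{p_1/2}$. On the segment from $\mu$ to $\mu+\Delta/N$, the thermal speed thus lies in $[\alpha\vt,\vt]$ and $\Lambda_{p_1}\le C\Lambda_{p_1}(\mu)$. We conclude with \eqref{e:DV} and \eqref{e:Delta} for $i=m+2$. \qed

\subsection{Proof of Lemma \ref{l:particles}}

We omit the argument $\mu$, and primes denote values after a jump. For each $p$, we have $\cL_Nm_p=\langle Q(\mu,\mu),|v|^p\rangle$. In particular $\cL_Nm_2=-2\eps\zeta\vt^3$.

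Let $n\ge1$ be an integer. Since $m_2'\le m_2$, we have $(m_2')^n-m_2^n\le m_2^{n-1}(m_2'-m_2)$. Thus $\cL_N\vt^{2n}\le-\frac\eps3\vt^{2n+1}$. By Jensen's inequality, $y:=\bE[\vt(\mu^N_t)^{2n}]$ satisfies $\dot y\le-\frac\eps3y^{1+1/(2n)}$. This gives the first bound for $\gamma=2n$, hence for every $\gamma$.

For $i\in\{0,1\}$, let $W_i:=\Lambda_q\vt^{-i}=m_q\vt^{-q-i}$. A jump changes $m_2$ into $(1-\delta)m_2$ with $0\le\delta\le\eps$, and $m_q'\le2^{q/2}m_q$. Therefore
\[
W_i'-W_i\le\vt^{-q-i}\big(m_q'-m_q+C_q\,\delta\,m_q\big),
\]
where $C_q$ does not depend on $\alpha$. The integral of $\delta$ against the jump rates is $-\cL_Nm_2/m_2\le\eps\Lambda_3\vt$. With \eqref{e:mom}, we obtain
\[
\cL_NW_i\le\vt^{1-i}\big(-\tfrac1{16}\Lambda_{q+1}+C_q\Lambda_q+C_q\,\eps\Lambda_3\Lambda_q\big).
\]
We choose $\alpha(q)$ so that $C_q\eps\le1/32$. Then \eqref{e:holder} gives
\[
\cL_NW_i\le\vt^{1-i}(C-\Lambda_q).
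\]
Dynkin's formula applies to $W_1$, because the jump rate is bounded and each jump multiplies $\vt^{-1}$ by at most $1/\alpha$. It gives $\bE[\Lambda_q/\vt]\le K+Ct$ at time $t$.

Finally, let $z:=\bE[\Lambda_q(\mu^N_t)]$. By the Cauchy--Schwarz inequality, $z^2\le\bE[\vt\Lambda_q]\,\bE[\Lambda_q/\vt]$. The case $i=0$ now yields
\[
\dot z\le C\,\bE[\vt]-\bE[\vt\Lambda_q]\le\frac{C-cz^2}{1+t},
\]
so $z$ is bounded. \qed

\subsection{Proof of Corollaries \ref{c:chaos} and \ref{c:haff}}

We apply Theorem \ref{t:main} with $m=\beta=0$ to $\Phi(\mu)=\langle\mu^{\otimes k},\varphi\rangle$, where $|\varphi|\le1$. This gives
\[
\big\|\bE[(\mu^N_t)^{\otimes k}]-(S_t\mu^N_0)^{\otimes k}\big\|\le Ck^2/N .
\]
Sampling with and without replacement give laws at distance at most $k(k-1)/N$. This proves \eqref{e:chaos}.

For Corollary \ref{c:chaos}(2), note that $\vt(f_0)=1$ by uniform integrability. Let
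\[
\delta(\mu):=\sup_{t\ge0}d_{\mathrm{BL}}(R_{1+t}S_t\mu,R_{1+t}S_tf_0).
\]
If $\mu\to f_0$ weakly within $\{\vt=1,\ m_q\le K\}$, then $\delta(\mu)\to0$. Indeed, Lemma \ref{l:weak} handles $t\le T$, and Corollary \ref{c:hcs} bounds the distance by $CT^{-1/2}$ for $t\ge T$. We condition on the initial configuration and use \eqref{e:chaos}. The quantity to be estimated is at most
\[
C_{\alpha,K}\,k^2/N+k\,\bE\big[\delta(\mu^N_0)\mathbf 1_{\{m_q(\mu^N_0)\le K\}}\big]+2\,\mathbb P\big(m_q(\mu^N_0)>K\big).
\]
We let $N\to\infty$ and then $K\to\infty$.

The first bound of Corollary \ref{c:haff} follows from \eqref{e:chaos} and Corollary \ref{c:hcs}. For the other two, let $e_t:=m_2(S_t\mu^N_0)\le Ct^{-2}$. Theorem \ref{t:main}, applied to $m_2$ and $m_2^2$, gives
\[
|\bE[m_2(\mu^N_t)]-e_t|\le\frac{C}{Nt^2},\qquad|\bE[m_2(\mu^N_t)^2]-e_t^2|\le\frac C{Nt^4}.
\]
Hence $\bE|m_2(\mu^N_t)-e_t|^2\le C/(Nt^4)$. It remains to use $|t^2e_t-m_2(G)|\le Ct^{-1/2}$. \qed

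\section{Proofs of the lemmas of Section \ref{s:calc}}\label{s:aux}

\begin{proof}[Proof of Lemma \ref{l:povzner}]
Let $E:=|v|^2+|v_*|^2$. If $\alpha=1$, then $|v'|^2$ and $|v_*'|^2$ are uniformly distributed on a subinterval of $[0,E]$ centered at $E/2$. Thus $\int(|v'|^4+|v_*'|^4)\dd\sigma\le\frac23E^2$. By homogeneity and uniform continuity, this holds with $\frac34$ in place of $\frac23$ when $\alpha$ is close to $1$. Since $|v'|^2+|v_*'|^2\le E$, we deduce that
\begin{equation}\label{e:pov}
\int(|v'|^p+|v_*'|^p)\dd\sigma\le\tfrac34E^{p/2}\qquad\text{for all }p\ge4 .
\end{equation}

(1) It is enough to check that
\[
|u|\big(\tfrac34E^{p/2}-|v|^p-|v_*|^p\big)\le-\tfrac1{16}\big(|v|^{p+1}+|v_*|^{p+1}\big)+C\big(|v|^p|v_*|+|v||v_*|^p\big).
\]
By symmetry and homogeneity, we may assume $|v_*|\le|v|=1$. For small $|v_*|$, the left-hand side is at most $-\frac18$. For the other values, we take $C$ large.

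(2) Let $\omega(v):=1+|v|^p$. We write $2Q(f,h)=-\nu_fh+2Q^+(f,h)-\nu_hf$. The first term lowers $\|h\|_p$ at rate $\|\nu_fh\|_p$, and the other two are bounded by the triangle inequality. This gives
\[
\tfrac{\mathrm d^+}{\mathrm dt}\|h\|_p\le\iint\Xi\,|h|(\mathrm dv)f(\mathrm dv_*)+\|r\|_p,
\]
where
\[
\Xi:=|u|\int\big[\omega(v')+\omega(v_*')+\omega(v_*)-\omega(v)\big]\dd\sigma .
\]
For $p\ge2$, we use $|v'|^p+|v_*'|^p\le E^{p/2}\le|v|^p+C(|v|^{p-2}|v_*|^2+|v_*|^p)$. It gives $\Xi\le C\omega(v)(1+|v_*|^{p+1})$, hence \eqref{e:a}.

For $p\ge4$, \eqref{e:pov} shows that $\Xi\le-\frac18|v|^{p+1}$ when $|v|\ge L(1+|v_*|)$ and $L$ is large. Therefore $\Xi\le-\frac18|v|^{p+1}+C(1+|v_*|^{p+1})$ everywhere. Since $-\frac18|v|^{p+1}\le-D\omega(v)+CD^{p+1}$, we get \eqref{e:b}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:flow}]
Let $Q^n$ be defined by \eqref{e:Q} with the rate $|u|$ replaced by $|u|\wedge n$. It is a bounded bilinear map on each $\cM_p$. The truncated equation is thus an ordinary differential equation in $\cM_p$. It preserves positivity, mass and momentum, and it does not increase $m_2$. For even $p\ge4$,
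\[
|v'|^p+|v_*'|^p-|v|^p-|v_*|^p\le C\big(|v|^{p-2}|v_*|^2+|v|^2|v_*|^{p-2}\big).
\]
Hence its solution satisfies $\dot m_p\le C(m_{p-1}m_2+m_{p-2}m_3)\le Cm_2(1+m_p)$. So the truncated flow $S^n_t$ is global, with moments bounded on bounded time intervals, uniformly in $n$. It is smooth, and its derivatives solve the truncated version of \eqref{e:hier}. They are given by jointly measurable kernels, as one sees from the Picard iterates.

The proof of \eqref{e:a} applies to $Q^n$, with the same constant. By induction on $|I|$, all the derivatives of $S^n_t$ are bounded in every $\cM_p$, uniformly in $n$. Next, for $n'\ge n$,
\[
\|(Q^{n'}-Q^n)(f,g)\|_p\le Cn^{-1}\|f\|_{p+2}\|g\|_{p+2}.
\]
Let $f^n:=S^n\mu$. The difference $f^{n'}-f^n$ solves a truncated equation of the form \eqref{e:lin}, with coefficient $\frac12(f^n+f^{n'})$ and a source of order $1/n$. By \eqref{e:a}, it is $O(1/n)$ in every $\cM_p$. By induction, the same is true for the differences of the derivatives. These bounds are uniform for bounded times and for data in bounded subsets of $\cM$.

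We may therefore pass to the limit in the equations and in the properties of Definition \ref{d:smooth}. This proves existence and (3). The same approximation proves (2). The inequality $f_t\ge\exp(-\int_0^t\nu_{f_s}\dd s)\,\mu$ shows that $f_t\ne\delta_0$.

A solution with locally bounded fourth moment is locally Lipschitz in $\cM_3$, hence $C^1$ in $\cM_2$. The difference of two such solutions solves \eqref{e:lin} with $r=0$ and with their half-sum as coefficient. So \eqref{e:a} with $p=2$ gives uniqueness. Finally, (1) follows from uniqueness and $Q(R_af,R_af)=aR_aQ(f,f)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:moments}]
We use the clock $\tau$. By \eqref{e:mom} and \eqref{e:cool},
\begin{equation}\label{e:Lambda}
\frac{\mathrm d\Lambda_p}{\mathrm d\tau}\le-\frac1{16}\Lambda_{p+1}+C\Lambda_p+\frac p2\,\eps\Lambda_3\Lambda_p .
\end{equation}
For $p=4$, \eqref{e:holder} and $\eps\le1/64$ give $\mathrm d\Lambda_4/\mathrm d\tau\le-\frac1{32}\Lambda_4^{3/2}+C\Lambda_4$. Hence
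\begin{equation}\label{e:Lambda3}
\Lambda_3(f_t)\le\Lambda_4(f_t)^{1/2}\le C\min\big(\Lambda_4(\mu)^{1/2},\,1+1/\tau_t\big).
\end{equation}
Integration in $\tau$ gives (2). If $\tau_t$ were bounded, then (2) and \eqref{e:cool} would bound $\vt_t$ from below, which contradicts the boundedness of $\tau_t$.

For general $p$, \eqref{e:Lambda} and \eqref{e:holder} give
\[
\frac{\mathrm d\Lambda_p}{\mathrm d\tau}\le\Lambda_p\Big(C\Lambda_3-\frac1{16}\Lambda_p^{1/(p-2)}\Big).
\]
By \eqref{e:Lambda3}, $\Lambda_3\le C\Lambda_p(\mu)^{1/(p-2)}$ at all times, and $\Lambda_3\le C$ for $\tau\ge1/2$. These two bounds give the two claims of (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:weak}]
By Lemma \ref{l:moments}(1), the solutions have uniformly bounded eighth moment. By \eqref{e:Qbound}, they are uniformly Lipschitz in time for $W_1$. The Arzel\`a--Ascoli theorem gives limit points. For bounded continuous $\varphi$, the function $|u|\int\langle\Delta,\varphi\rangle\dd\sigma$ is continuous in $(\alpha,v,v_*)$ with linear growth. So every limit point solves \eqref{e:B} in integral form, and the uniqueness in Lemma \ref{l:flow} concludes the proof.
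\end{proof}

\section{Proof of the decay estimate in Theorem \ref{t:master}}\label{s:decay}

Let $M$ be the centered Maxwellian with $m_2(M)=1$. Let $L:=2Q_1(M,\cdot)$ be the elastic linearized operator. We denote by $\Pi h$ the element of $\operatorname{span}\{M,v_1M,v_2M,v_3M,|v|^2M\}$ with the same mass, momentum and energy as $h$. Then $L\Pi=0$ and
\[
\Pi h=\langle h,|v|^2\rangle\,\phi\quad\text{for }h\in\cM^0,\qquad\text{where }\phi:=\tfrac32(|v|^2-1)M .
\]

We use two published results on elastic hard spheres. The constants in both are absolute.
\begin{itemize}
\item[(E1)] (Lu and Mouhot \cite[Section 1, theorem on the sharp relaxation rate]{LM}.) Let $f$ solve \eqref{e:B} with $\alpha=1$, and be continuous in $\cM_2$ and $C^1$ in total variation. If each $f_t$ is a centered probability measure with $m_2(f_t)=1$, then $\|f_t-M\|_2\le Ce^{-ct}$.
\item[(E2)] (Gualdani, Mischler and Mouhot \cite[Theorem 4.2]{GMM}, for functions which do not depend on position.) The operator $L$ generates a strongly continuous semigroup on $L^1_3$, and $\|e^{tL}h-\Pi h\|_3\le Ce^{-ct}\|h\|_3$.
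\end{itemize}

The difficulty is that $Q_\alpha$ is not a small perturbation of $Q_1$ in total variation. Indeed, $Q^+_\alpha(\delta_v,\delta_{v_*})$ is carried by spheres which move with $\alpha$. We first show that this obstruction disappears after two collisions, or after one collision with a Maxwellian particle. The smoothing effect of the iterated gain term is a classical tool in the elastic case \cite{MW,Ab,LM}.

\subsection{Continuity of the gain term}

\begin{lemma}\label{l:gain}
\leavevmode
\begin{enumerate}
\item Let $\chi$ be bounded and continuous on $\bR^3$. Then
\[
(\alpha,v_1,v_2,v_3)\mapsto Q^+_\alpha\big(\chi\,Q^+_\alpha(\delta_{v_1},\delta_{v_2}),\delta_{v_3}\big)
\]
is continuous with values in $L^1(\bR^3)$.
\item For every $p$, the map $(\alpha,v)\mapsto Q^+_\alpha(M,\delta_v)$ is continuous with values in $L^1_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard fact. On a Riemannian manifold, let $\rho_n\to\rho$ in $L^1$. Let $\Psi_n\to\Psi$ in $C^1_{\mathrm{loc}}$ on an open set of full measure on which $\Psi$ is a submersion into $\bR^3$. Then $\Psi_\sharp\rho$ is absolutely continuous and $\|(\Psi_n)_\sharp\rho_n-\Psi_\sharp\rho\|\to0$.

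To see this, we reduce by density and a partition of unity to the case where $\rho_n=\rho$ is continuous and supported in a small chart. In this chart, some of the coordinates complete $\Psi$, and $\Psi_n$ for large $n$, into diffeomorphisms. The images of $\rho$ by these diffeomorphisms have densities which converge pointwise. Scheff\'e's lemma and a projection give the claim.

(1) The mass of the measure tends to $0$ as $v_1-v_2\to0$, so we may assume $v_1\ne v_2$. The measure is an average of four images of $|v_1-v_2|\,|z-v_3|\,\chi(z)\dd\sigma_1\dd\sigma_2$ by maps of the form
\[
\Psi(\sigma_1,\sigma_2)=v_3+b\,(z-v_3)\pm b'|z-v_3|\,\sigma_2 .
\]
Here $b'=\frac{1+\alpha}4$, $b\in\{\frac{1+\alpha}4,\frac{3-\alpha}4\}$, and $z=z_0\pm b'|v_1-v_2|\sigma_1$ runs over a sphere of positive radius.

We discard the null set $\{z=v_3\}$ and let $w:=(z-v_3)/|z-v_3|$. The variations of $\sigma_2$ span $\sigma_2^\perp$. A variation $\xi\in\sigma_1^\perp$ of $z$ moves $\Psi$ along $\sigma_2$ by $\xi\cdot(b\sigma_2\pm b'w)$. So $\Psi$ is a submersion unless $b\sigma_2\pm b'w\in\bR\sigma_1$. For given $\sigma_1$, this excludes at most two values of $\sigma_2$. The standard fact applies.

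(2) We use the same maps, with $v_3=v$ and with $z\in\bR^3$ distributed according to $M$. They are submersions unless $b\sigma_2\pm b'w=0$. This gives continuity in $L^1$. Continuity in $L^1_p$ follows, because the higher moments are locally bounded in $(\alpha,v)$.
\end{proof}

By \eqref{e:Qbound}, $\|Q_\alpha(M,\delta_v)\|_p\le C(1+|v|^{p+1})$. Also $Q_1(M,\phi)=0$. Lemma \ref{l:gain}(2) thus gives, as $\alpha\to1$,
\begin{equation}\label{e:small}
\sup_{v}\frac{\|(Q_\alpha-Q_1)(M,\delta_v)\|_4}{1+|v|^6}\to0,\qquad\|Q_\alpha(M,\phi)\|_6\to0 .
\end{equation}
It also allows us to extend (E2) to measures.

\begin{lemma}\label{l:elastic}
If $g$ is $C^1$ in $\cM$ and $\partial_tg=Lg+r$, then
\[
\|g_t-\Pi g_t\|_3\le Ce^{-ct}\|g_0\|_4+C\int_0^t\|r_s\|_4\dd s .
\]
\end{lemma}

\begin{proof}
We write $L=-\nu_M+\mathsf K$, where $\mathsf Kh:=2Q_1^+(M,h)-\nu_hM$. By Lemma \ref{l:gain}(2), $\mathsf K$ is bounded from $\cM_{p+1}$ to $L^1_p$. Let $b$ solve $\partial_tb=-\nu_Mb+r$ with $b_0=g_0$. Since $\inf\nu_M>0$,
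\[
\|b_t\|_4\le e^{-ct}\|g_0\|_4+\int_0^t\|r_s\|_4\dd s .
\]
The difference $\tilde g_t:=g_t-b_t=\int_0^te^{-\nu_M(t-s)}\mathsf Kg_s\dd s$ belongs to every $L^1_p$. It solves $\partial_t\tilde g=L\tilde g+\mathsf Kb$ with $\tilde g_0=0$. Hence $\tilde g_t=\int_0^te^{(t-s)L}\mathsf Kb_s\dd s$, and (E2) gives
\[
\|\tilde g_t-\Pi\tilde g_t\|_3\le C\int_0^te^{-c(t-s)}\|b_s\|_4\dd s .
\]
The claim follows after decreasing $c$.
\end{proof}

\subsection{All solutions stay close to Maxwellians}

\begin{proposition}\label{p:close}
For every $\eta>0$, there are $T_\eta$ and $\alpha_\eta<1$ such that
\[
\|R_{1/\vt_t}f_t-M\|_7\le\eta
\]
whenever $\alpha\in[\alpha_\eta,1]$, $\mu\in\sP$, $f_t=S_t\mu$ and $\tau_t\ge T_\eta$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:moments}(1), there is an absolute constant $K_0$ such that $\Lambda_8(f_t)\le K_0$ when $\tau_t\ge1$. Let $\mathcal K:=\{\mu\in\sP;\ \vt(\mu)=1,\ m_8(\mu)\le K_0\}$.

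\emph{Step 1.} We show that, with $C,c$ independent of $T$,
\begin{equation}\label{e:limsup}
\limsup_{\alpha\to1}\ \sup_{\mu\in\mathcal K}\|S_T\mu-M\|\le Ce^{-cT}.
\end{equation}
Let $\alpha_n\to1$ and $\mu_n\in\mathcal K$, and let $f^n$ be the corresponding solutions. By Lemma \ref{l:weak}, we may assume that $f^n\to f$ in $W_1$, uniformly on $[0,T]$, where $f$ is an elastic solution. It has bounded eighth moment, so (E1) gives $\|f_T-M\|\le Ce^{-cT}$.

The convergence in $W_1$ implies that $\nu_{f^n_t}\to\nu_{f_t}$ uniformly on $[0,T]\times\bR^3$. For large $n$, we have $m_2(f^n_t)\ge1/2$ on $[0,T]$. H\"older's inequality then gives
\[
\nu_{f^n_t}(v)\ge\frac{\big(\int|u|^2f^n_t(\mathrm dv_*)\big)^{3/2}}{\big(\int|u|^4f^n_t(\mathrm dv_*)\big)^{1/2}}\ge c .
\]
The same lower bound holds for $f$.

Let $\chi^n_{s,t}:=\exp(-\int_s^t\nu_{f^n_r}\dd r)$. Two applications of Duhamel's formula give
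\begin{align*}
f^n_T={}&\chi^n_{0,T}\,\mu_n+\int_0^T\chi^n_{s,T}\,Q^+_{\alpha_n}(\chi^n_{0,s}\mu_n,f^n_s)\dd s\\
&+\int_0^T\!\!\int_0^s\chi^n_{s,T}\,Q^+_{\alpha_n}\big(\chi^n_{r,s}\,Q^+_{\alpha_n}(f^n_r,f^n_r),f^n_s\big)\dd r\dd s .
\end{align*}
The same identity holds for $f$, with functions $\chi_{s,t}$. In both identities, the first two terms have total mass at most $C(1+T)e^{-cT}$.

We claim that the third term for $f^n$ converges in total variation to the third term for $f$. By uniform convergence, we may replace $\chi^n$ by $\chi$. For fixed $r<s$, the measure $Q^+_{\alpha_n}(\chi_{r,s}Q^+_{\alpha_n}(f^n_r,f^n_r),f^n_s)$ is the integral of the map of Lemma \ref{l:gain}(1) against $\delta_{\alpha_n}\otimes f^n_r\otimes f^n_r\otimes f^n_s$. This map is continuous into $L^1$ and has quadratic growth. The integrating measures converge weakly, with bounded eighth moments. By Skorokhod's representation theorem and uniform integrability, the integrals converge in $L^1$. Dominated convergence in $(r,s)$ proves the claim.

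Thus $\limsup_n\|f^n_T-f_T\|\le C(1+T)e^{-cT}$, and \eqref{e:limsup} follows.

\emph{Step 2.} Let $\mu\in\sP$ and $\tau_t\ge T+1$. The continuous function $s\mapsto\vt_s(t-s)$ vanishes at $s=t$. It is at least $\tau_t-1\ge T$ at the time where $\tau_s=1$. So there is $s$ with $\tau_s\ge1$ and $\vt_s(t-s)=T$. By scaling,
\[
R_{1/\vt_s}f_t=S_T(R_{1/\vt_s}f_s),\qquad R_{1/\vt_s}f_s\in\mathcal K .
\]
Moreover, $1-C\eps T\le\vt_t/\vt_s\le1$ by \eqref{e:cool}. Since dilations preserve the total variation norm,
\[
\|R_{1/\vt_t}f_t-M\|\le\sup_{\mu'\in\mathcal K}\|S_T\mu'-M\|+\|R_{\vt_t/\vt_s}M-M\| .
\]
The right-hand side is as small as we wish if we choose $T$ large and then $\alpha$ close to $1$. We conclude by interpolation with $\Lambda_8(f_t)\le K_0$.
\end{proof}

\subsection{The linearized flow}

\begin{proposition}\label{p:linear}
There is $\alpha_1\in[\alpha_0,1)$ with the following property. For $p\ge6$, there is $A$, depending only on $p$, such that
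\[
\|h_t\|_{p,\vt_t}\le C_\alpha\,\Lambda_{p+1}(\mu)^A\Big(\frac{\vt_t}{\vt_s}\Big)^{1/2}\|h_s\|_{p,\vt_s}
\]
whenever $\alpha\in[\alpha_1,1)$, $\mu\in\sP$, $f_t=S_t\mu$, $0\le s\le t$, and $h$ solves $\partial_th=2Q(f,h)$ on $[s,\infty)$ with $h_s\in\cM^0$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:moments}(1) and scaling, we may assume $s=0$ and $\vt_0=1$.

\emph{Step 1: higher weights are controlled by the total variation.} Let $Y_p:=\vt_t^{-1/2}\|h_t\|_{p,\vt_t}$. At each time, we dilate to unit thermal speed and apply \eqref{e:b}. Taking into account the variation of $\vt_t$ given by \eqref{e:cool}, we obtain
\[
\frac{\mathrm d^+Y_p}{\mathrm d\tau}\le\big((p+\tfrac12)\eps\zeta-D\big)Y_p+C\big(D^{p+1}+\Lambda_{p+1}\big)\vt_t^{-1/2}\|h_t\| .
\]
We choose $D=(p+1)\Lambda_3(f_t)$. The coefficient of $Y_p$ is then at most $-1$, and $D^{p+1}\le C\Lambda_{p+1}^2$ by \eqref{e:holder}. Hence
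\begin{equation}\label{e:weights}
Y_p(t)\le Y_p(0)+C\Lambda_{p+1}(\mu)^2\sup_{s\le t}\vt_s^{-1/2}\|h_s\| .
\end{equation}
It is therefore enough to prove the bound for $p=6$.

\emph{Step 2: the initial layer.} In the same way, \eqref{e:a} gives $\mathrm d^+Y_2/\mathrm d\tau\le C\Lambda_3Y_2$. By Lemma \ref{l:moments}(2), $Y_2(t)\le Ce^{C\tau_t}\Lambda_4(\mu)^CY_2(0)$. With \eqref{e:weights}, we get an absolute exponent $A$ such that
\begin{equation}\label{e:layer}
Y_6(t)\le Ce^{C\tau_t}\Lambda_7(\mu)^AY_6(0).
\end{equation}

\emph{Step 3: contraction over one window.} For $h\in\cM^0$, let
\[
x(h):=|\langle h,|v|^2\rangle|,\qquad y(h):=\|h-\Pi h\|_6 .
\]
The norm $x+y$ is equivalent to $\|\cdot\|_6$ on $\cM^0$. In this step we assume that
\begin{equation}\label{e:window}
\vt_0=1,\qquad\sup_{t\le T}\|f_t-M\|_7\le\eta\le1 .
\end{equation}
We write $o(1)$ for a quantity which tends to $0$ as $(\eta,\eps)\to0$ with $T$ fixed, uniformly in $f$, $h$ and $t\le T$. We set
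\[
x:=x(h_0),\qquad y:=y(h_0),\qquad a_t:=\langle h_t,|v|^2\rangle,\qquad g_t:=h_t-a_0\phi .
\]

By \eqref{e:a}, $\|h_t\|_6\le C_T(x+y)$. By \eqref{e:Qenergy},
\begin{equation}\label{e:adot}
\dot a_t=-\frac\eps4\iint|u|^3f_t(\mathrm dv)\,h_t(\mathrm dv_*).
\end{equation}
In particular, $\Pi g_t=(a_t-a_0)\phi$ has norm $o(1)(x+y)$.

Since $L\phi=0$, we have $\partial_tg=Lg+r$ with
\[
r=2Q_\alpha(f-M,h)+2(Q_\alpha-Q_1)(M,h).
\]
By \eqref{e:Qbound} and \eqref{e:small}, $\|r_t\|_4\le o(1)(x+y)$. Lemma \ref{l:elastic} gives
\[
\|g_t\|_3\le Ce^{-ct}y+o(1)(x+y).
\]
We can also write $\partial_tg=2Q_\alpha(f,g)+2a_0Q_\alpha(f,\phi)$, and $\|Q_\alpha(f_t,\phi)\|_6=o(1)$ by \eqref{e:Qbound} and \eqref{e:small}. So \eqref{e:b} with $D=1$ improves the last bound to
\begin{equation}\label{e:g}
\|g_t\|_6\le C_1e^{-ct}y+o(1)(x+y),
\end{equation}
where $C_1$ and $c$ are absolute. We now fix $T$ such that $C_1e^{-cT}\le1/8$.

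We turn to the energy, which is the slow mode. Let $\zeta_0:=\zeta(M)$. The measure $\phi$ is the derivative at $\theta=1$ of the Maxwellian $M_\theta$ with energy $\theta$. Differentiating $\iint|u|^3M_\theta M_\theta=16\zeta_0\theta^{3/2}$ gives $\iint|u|^3M\phi=12\zeta_0$. We insert $h_t=a_0\phi+g_t$ into \eqref{e:adot} and use \eqref{e:window} and \eqref{e:g}. With \eqref{e:cool}, we get
\[
|a_T|\le\big(1-3\eps\zeta_0T+\eps\,o(1)\big)x+C\eps y,\qquad\vt_T=1-\eps\zeta_0T+\eps\,o(1).
\]

Let $\tilde h:=R_{1/\vt_T}h_T$. Its energy is $\tilde a=a_T/\vt_T^2$, and
\[
\tilde h-\Pi\tilde h=R_{1/\vt_T}g_T+a_0(R_{1/\vt_T}\phi-\phi)+(a_0-\tilde a)\phi .
\]
For small $\eta$ and $\eps$, it follows that
\[
x(\tilde h)\le\big(1-\eps\zeta_0T+\eps\,o(1)\big)x+C_2\eps y,\qquad y(\tilde h)\le\tfrac12y+o(1)x,
\]
with an absolute constant $C_2$. The norm $\mathcal N:=x(\cdot)+4C_2\eps\,y(\cdot)$ therefore satisfies
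\[
\mathcal N(\tilde h)\le\big(1-\eps\zeta_0T+\eps\,o(1)\big)x+3C_2\eps y .
\]
On the other hand, $\vt_T^{1/2}=1-\frac12\eps\zeta_0T+\eps\,o(1)$, which is at least $\frac34$ for small $\eps$. We can thus fix $\eta$, and an upper bound for $\eps$, such that \eqref{e:window} implies
\begin{equation}\label{e:contract}
\mathcal N(R_{1/\vt_T}h_T)\le\vt_T^{1/2}\,\mathcal N(h_0).
\end{equation}

\emph{Step 4: iteration.} We return to an arbitrary $\mu$ and apply Proposition \ref{p:close} with $\eta/2$. Let $t_0$ be defined by $\tau_{t_0}=T_{\eta/2}$, and let $t_{n+1}:=t_n+T/\vt_{t_n}$. Since $\vt_t$ does not increase, $t_n\to\infty$.

After the dilation $R_{1/\vt_{t_n}}$, the interval $[t_n,t_{n+1}]$ becomes a window of length $T$, on which the thermal speed lies in $[1-C\eps T,1]$. If $\alpha_1$ is close enough to $1$, then \eqref{e:window} holds on each of these windows. By \eqref{e:contract}, the sequence $\vt_{t_n}^{-1/2}\mathcal N(R_{1/\vt_{t_n}}h_{t_n})$ does not increase.

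The norm $\mathcal N$ is equivalent to $\|\cdot\|_6$, with constants which depend on $\alpha$. Inside each window we use \eqref{e:a}. We obtain $Y_6(t)\le C_\alpha Y_6(t_0)$ for all $t\ge t_0$. The bound \eqref{e:layer} covers $[0,t_0]$ and completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:master}]
(1) We argue by induction on $j$, for all $p\ge6$. The case $j=1$ is Proposition \ref{p:linear}. Let $I=\{1,\dots,j\}$ with $j\ge2$. Below, $B$ denotes quantities of the form $C_\alpha\Lambda_{p'}(\mu)^{p'}\prod_l\|h_l\|_{p',\vt_0}$, where $p'$ depends only on $(j,p)$.

The source term $r_s$ in \eqref{e:hier} belongs to $\cM^0$. By \eqref{e:Qbound} and the induction hypothesis with weight $p+1$, it satisfies $\|r_s\|_{p,\vt_s}\le B\vt_s\,(\vt_s/\vt_0)$. Duhamel's formula and Proposition \ref{p:linear} give
\[
\|h^I_t\|_{p,\vt_t}\le B\int_0^t\Big(\frac{\vt_t}{\vt_s}\Big)^{1/2}\frac{\vt_s}{\vt_0}\,\vt_s\dd s
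=B\Big(\frac{\vt_t}{\vt_0}\Big)^{1/2}\int_0^t\Big(\frac{\vt_s}{\vt_0}\Big)^{1/2}\dd\tau_s .
\]
By \eqref{e:haffup}, the last integral is at most $12/\eps$.

(2) The curve $t\mapsto Q(f_t,f_t)$ solves \eqref{e:lin} with $r=0$ and initial value $Q(\mu,\mu)\in\cM^0$. By uniqueness, $\partial_tS_t\mu=\rD S_t(\mu)[Q(\mu,\mu)]$. The chain rule gives \eqref{e:master}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:hcs}]
Let $q$ be the index $p'$ given by Theorem \ref{t:master}(1) for $(j,p)=(1,6)$. Let $\mu,\mu'\in\sP$ have thermal speeds in $[1,2]$ and moments of order $q$ at most $2^qK$. We integrate \eqref{e:decay} along the segment from $\mu$ to $\mu'$. Along this segment $t\vt_t\le6/\eps$, by \eqref{e:haffup}. Hence
\begin{equation}\label{e:merge}
\|R_tS_t\mu-R_tS_t\mu'\|_6\le C_{\alpha,K}\,t^{-1/2}\qquad\text{for }t\ge1 .
\end{equation}

Let $\vt(\mu)=1$ and $a\in[1,2]$. By Lemma \ref{l:flow}(1), $R_{at}S_{at}\mu=R_tS_t(R_a\mu)$. We apply \eqref{e:merge} with $\mu'=R_a\mu$ and sum over dyadic times. This shows that $R_tS_t\mu$ converges in $\cM_6$, at the rate $t^{-1/2}$, to some $G$. By \eqref{e:merge}, $G$ does not depend on $\mu$.

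By \eqref{e:cool} and Lemma \ref{l:moments}(1), the derivative of $1/\vt_t$ is bounded, so $m_2(G)>0$. Finally, the solutions $S_t(R_n\mu)=R_{1/t}R_{nt}S_{nt}\mu$ converge to $R_{1/t}G$ in $\cM_6$ as $n\to\infty$, locally uniformly in $t>0$. So the limit solves \eqref{e:B}.
\end{proof}

\end{document}
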